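\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\title{Gauss valuations and connectivity\\ of higher rank tropical varieties}
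\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a short and elementary proof of the theorem of Foster and Ranganathan that a geometrically connected variety over a higher rank valued field has path connected tropicalization. The paths are obtained by extending Gauss valuations along a rational function with a single pole, and they are controlled by the formula for the smallest valuation of a root of a polynomial. The proof uses no integral models, analytic spaces or model theory, and it does not assume the rank-$1$ case. The same method shows that the tropicalization is a finite union of polyhedra, and produces definable paths in the Hahn analytification.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field with a rank-$1$ valuation, the tropicalization of an irreducible subvariety of a torus is polyhedral, by Bieri and Groves~\cite{BG84}, and connected, by Einsiedler, Kapranov, and Lind~\cite{EKL06}. Foster and Ranganathan~\cite{FR16} extended the connectivity theorem to valuations of any finite rank, answering a question of Banerjee~\cite{Ban15}.

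Each of the usual proofs of connectivity rests on a substantial theorem. In rank $1$ this is the connectedness of a rigid or Berkovich analytic space~\cite{Ber90,EKL06} or, in an argument outlined by Cartwright and Payne~\cite[Remark 6]{CP12}, Zariski's connectedness theorem for a tropical compactification. In higher rank, Foster and Ranganathan use the properness of $\overline{\mathcal M}_{g,n}$ to produce a semistable model of a curve, and then embed its dual graph in a space of valuations. Hrushovski and Loeser~\cite{HL16} obtain connectivity results in every rank from their theory of stably dominated types.

This note replaces these inputs with one identity about the roots of a polynomial. Given two points $p,q$ on a curve, take a function $t$ that vanishes at $q$ and has no pole other than $p$. Extend the Gauss valuation in which $t$ has weight $r$ to the function field, in all possible ways. The identity shows that the resulting points of the tropicalization move along piecewise affine branches as $r$ varies. It also shows that \emph{every} branch begins at the image of $p$, and that \emph{some} branch reaches the image of $q$.

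\subsection{Hahn analytification and tropicalization}
We recall the definitions of~\cite{FR16}. Write $\Lambda=\RR^{(k)}$ for $\RR^k$ with the lexicographic order, where $k\geq 1$. A \emph{Hahn valued field} is a field $K$ with a valuation $v:K^\times\to\Lambda$, which may be trivial. (In the notation of~\cite{FR16}, $v=\rho\circ\nu$.) The valuation of a Hahn valued extension of $K$ is again denoted $v$.

For an affine $K$-variety $X=\spec A$, the \emph{Hahn analytification} is the set of ring valuations $\val:A\to\Lambda\sqcup\{\infty\}$ that extend $v$. It is given the coarsest topology for which the maps $\ev_h:\val\mapsto\val(h)$, $h\in A$, are continuous. The space is called $X^\fH$ if the target has the order topology. It is called $X^\fH_\#$ if the target has the Euclidean topology of $\RR^k\cup\{(\infty,\dots,\infty)\}\subset(\RR\cup\{\infty\})^k$. For general $X$ one glues.

If $X$ is closed in the torus $\Gm^d$, with coordinates $x=(x_1,\dots,x_d)$, its \emph{tropicalization} is
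\[
\trop(X)=\big\{\val(x)=(\val(x_1),\dots,\val(x_d)) : \val\in X^\fH\big\}\ \subset\ \Lambda^d .
\]
The notation $\trop(X)$ refers to the order topology on $\Lambda$, and $\trop_\#(X)$ is the same set with the Euclidean topology. A point $p\in X(F)$ over a Hahn valued extension $F$ gives a point $\trop(p)=v(x(p))$ of $\trop(X)$.

\subsection{Main results}
The first two statements are Theorems A and B of~\cite{FR16}.

\begin{mainthm}\label{thm:A}
If $X\subset\Gm^d$ is a geometrically connected closed subvariety over a Hahn valued field $K$, then $\trop_\#(X)$ is path connected.
\end{mainthm}

\begin{mainthm}\label{thm:B}
For $X$ as above, $\trop(X)$ is a finite union of rational polyhedra, and any two of its points are joined in it by a piecewise affine path. In particular, it is definable and definably path connected.
\end{mainthm}

The third is the part of~\cite[Theorem C]{FR16} that concerns definable paths.

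\begin{mainthm}\label{thm:C}
Let $X$ be a geometrically connected $K$-variety and $F$ a Hahn valued extension of $K$. Any two points of $X(F)$ are joined by a definable path in $X_F^\fH$.
\end{mainthm}

Section~\ref{sec:conn} contains the whole proof of Theorem~\ref{thm:A} and of the connectivity statement in Theorem~\ref{thm:B}. Theorem~\ref{thm:C} and the polyhedral description are deduced in Section~\ref{sec:def}.

\begin{remark}{\bf (The hypotheses).}
The introduction of~\cite{FR16} states Theorems A and B for ``connected'' $X$, and the proofs there assume geometric connectedness. Some such assumption is necessary. Over $\QQ$ with the $2$-adic valuation, the irreducible variety $V(x^2+x+2)$ tropicalizes to two points~\cite[Example 2]{CP12}. Over a Henselian field connectedness is enough; see Remark~\ref{rem:hensel}.
\end{remark}

\begin{remark}{\bf (The Euclidean analytification).}
In~\cite{FR16}, Theorem~\ref{thm:A} is deduced from the assertion that $X^\fH_\#$ is path connected. For $k\geq2$ that assertion can fail, even for $X=\Gm$; see Example~\ref{ex:disconnected}. Here the Euclidean topology is used only after tropicalizing. We do not revisit the comparison, inverse limit, and prodefinability theorems of~\cite{FR16}.
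\end{remark}

\begin{remark}{\bf (Sources of the method).}
The reduction to curves is the one used in~\cite{FR16}. A function with a single pole is a classical device for proving that a complex algebraic curve is connected; compare~\cite[Chapter VII, \S2]{Sha}. The use of Newton polygons to study extensions of Gauss valuations goes back, in tropical geometry, to Bieri and Groves~\cite{BG84}. Ducros~\cite{Duc12} studies these extensions in arbitrary rank by model theory, and Hrushovski and Loeser~\cite[Chapter 7]{HL16} lift paths along finite maps from curves to the line. Proposition~\ref{prop:branches} is an elementary counterpart of their lifting. Proposition~\ref{prop:formula} combines two standard tools, the spectral value of a polynomial~\cite{BGR84} and Kronecker's method of indeterminate coefficients. Polyhedrality in higher rank is known from~\cite{NS13} and~\cite[Theorem 1.2]{Duc12}. Our contribution is to observe that this one identity supplies both the lifted paths and their endpoints.
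\end{remark}

\section{Gauss valuations and connectivity theorems}\label{sec:conn}

Apart from basic facts about fields and varieties, we use three textbook results.
\begin{itemize}
\item[(V)] A valuation with values in a divisible ordered group extends to every algebraic field extension, with values in the same group. Any two extensions to an algebraic closure differ by an automorphism over the base field~\cite[Chapter 3]{EP05}.
\item[(M)] On an irreducible variety of positive dimension over an algebraically closed field, any two closed points lie on an irreducible curve~\cite[\S6, Lemma]{Mum}.
\item[(R)] On a smooth projective irreducible curve of genus $g$ over an algebraically closed field, a line bundle of degree at least $g$ has a nonzero section. This is Riemann's inequality~\cite[IV.1]{Har}.
\end{itemize}

A function $\Lambda^m\to\Lambda$ is \emph{affine} if it has the form $s\mapsto\lambda+\sum\mu_is_i$ with $\lambda\in\Lambda$ and $\mu_i\in\QQ$. A \emph{(rational) polyhedron} is a set defined by finitely many inequalities $\ell\geq0$ with $\ell$ affine. A function is \emph{piecewise affine} if $\Lambda^m$ is a finite union of polyhedra on each of which it is affine. For maps to $\Lambda^d$ these terms apply coordinatewise. Piecewise affine functions are continuous in the order topology, and they are stable under $\min$, $\max$, rational linear combinations, and composition. When $m=1$, finitely many points cut $\Lambda$ into closed intervals with nonempty interior on which the function is affine. A \emph{piecewise affine path} is the restriction of a piecewise affine map $\Lambda\to\Lambda^d$ to an interval $[r_-,r_+]$. Such paths can be reversed and concatenated. We write $\|s\|=\max_i|s_i|\in\Lambda$.

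If $\eta$ is a valuation on a field $E$, its \emph{Gauss extension} $\eta_c$ to $E(u_1,\dots,u_e)$, with weights $c=(c_1,\dots,c_e)$, is the valuation given on polynomials by
\[
\eta_c\Big(\sum_{\beta} b_\beta u^\beta\Big)=\min_\beta\big(\eta(b_\beta)+\beta\cdot c\big).
\]
For a fixed nonzero rational function $a$ over $K$, the function $c\mapsto v_c(a)$ is piecewise affine. We write $w\mid\eta$ when the valuation $w$ extends $\eta$.

\subsection{A formula for extensions of valuations}
The point of the following identity is that the coefficients $a_j$ depend on neither $\eta$ nor $c$.

\begin{proposition}\label{prop:formula}
Let $L/E$ be a finite field extension and $y_1,\dots,y_e\in L^\times$, with $e\geq1$. Let $u=(u_1,\dots,u_e)$ be indeterminates, and let $Y^n+a_1Y^{n-1}+\dots+a_n$ be the minimal polynomial of $1/(u_1y_1+\dots+u_ey_e)$ over $E(u)$. Then for every valuation $\eta$ on $E$ with values in a divisible ordered group $G$, and every $c\in G^e$,
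\begin{equation}\label{eq:formula}
\max_{w\mid\eta}\ \min_i\big(w(y_i)+c_i\big)\ =\ -\min_{a_j\neq0}\ \frac{\eta_c(a_j)}{j},
\end{equation}
where $w$ runs over the $G$-valued extensions of $\eta$ to $L$.
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraic closure of $L$, and let $W$ be any extension of $\eta$ to $\Omega$. The roots of the polynomial are the elements $\xi_\sigma=1/\sum_i u_i\sigma(y_i)$, where $\sigma:L\to\Omega$ is an $E$-embedding. By the definition of the Gauss extension,
\[
W_c(\xi_\sigma)=-\min_i\big(W(\sigma y_i)+c_i\big).
\]
Let $\delta$ be the least of these values, attained at the root $\xi$. Up to sign, $a_j$ is a sum of products of $j$ roots, so $\eta_c(a_j)\geq j\delta$. Equality holds for some $j$. Otherwise the first term of $\xi^n+a_1\xi^{n-1}+\dots+a_n=0$ would have smaller value than all the others.

The right side of~\eqref{eq:formula} is therefore $-\delta$, which is the maximum on the left taken over the extensions $w=W\circ\sigma$. This holds for every $W$, and by (V) every $w\mid\eta$ is the restriction of some $W$.
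\end{proof}

\subsection{Piecewise affine branches}
We first apply the formula when $\eta$ is itself a Gauss valuation.

\begin{construction}\label{con:S}
Let $L$ be a finite extension of a rational function field $K(t_1,\dots,t_m)$, and let $x\in(L^\times)^d$. For $r\in\Lambda^m$ and $s\in\Lambda^d$ put
\[
S(r)=\{w(x): w\mid v_r\}\subset\Lambda^d,\qquad D(r,s)=\min_{w\mid v_r}\|w(x)-s\|.
\]
Thus $s\in S(r)$ if and only if $D(r,s)=0$.
\end{construction}

\begin{corollary}\label{cor:distance}
The function $D$ is well defined and piecewise affine on $\Lambda^m\times\Lambda^d$.
\end{corollary}

\begin{proof}
Take $y=(x_1,\dots,x_d,x_1^{-1},\dots,x_d^{-1})$ and $c=(-s,s)$. Then $\min_i(w(y_i)+c_i)=-\|w(x)-s\|$, so~\eqref{eq:formula} reads
\[
D(r,s)=\min_{a_j\neq0}\ v_{(r,-s,s)}(a_j)/j,
\]
with fixed $a_j\in K(t_1,\dots,t_m,u)$.
\end{proof}

Now let $m=1$. A \emph{branch} of $x$ is a piecewise affine map $\gamma:\Lambda\to\Lambda^d$ with $\gamma(r)\in S(r)$ for all $r$.

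\begin{proposition}\label{prop:branches}
One can cut $\Lambda$ into finitely many closed intervals $I$, each with a finite set $\cA_I$ of affine maps, so that
\begin{equation}\label{eq:sheets}
S(r)=\{\alpha(r):\alpha\in\cA_I\}\qquad\text{for all } r\in I.
\end{equation}
Consequently, for every $r\in\Lambda$, each point of $S(r)$ is the value at $r$ of a branch.
\end{proposition}

\begin{proof}
Each $x_i$ satisfies a nontrivial equation $\sum_j b_jx_i^j=0$ over $K(t_1)$. For any $w\mid v_r$, two nonzero terms of this equation have the same value, so
\[
w(x_i)=\frac{v_r(b_j)-v_r(b_l)}{l-j}\qquad\text{for some } j\neq l.
\]
Hence there are finitely many piecewise affine maps $\gamma:\Lambda\to\Lambda^d$ such that, for all $r$, each point of $S(r)$ is one of the $\gamma(r)$.

By Corollary~\ref{cor:distance} we can cut $\Lambda$ into finitely many closed intervals $I$, with nonempty interior, on which all the maps $\gamma$ and all the functions $D(r,\gamma(r))$ are affine. A nonnegative affine function on $I$ is either identically zero or positive on the interior of $I$. Let $\cA_I$ consist of those $\gamma|_I$ for which $D(r,\gamma(r))$ is identically zero on $I$. Then~\eqref{eq:sheets} holds on the interior of $I$. So, for each fixed $s$, the equality
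\[
D(r,s)=\min_{\alpha\in\cA_I}\|\alpha(r)-s\|
\]
holds on the interior. Both sides are continuous in $r$, so it holds at the endpoints too. Comparing zero sets gives~\eqref{eq:sheets} on all of $I$.

To build a branch through a given point, follow a suitable $\alpha\in\cA_I$ to the ends of $I$. Continue on each adjacent interval with a map that takes the same value at the common endpoint, and repeat.
\end{proof}

\subsection{A function with one pole}
Next we choose the coordinate so that the ends of the branches are known.

\begin{construction}\label{con:t}
Let $F$ be an algebraically closed Hahn valued field. Let $C$ be a smooth projective irreducible $F$-curve of genus $g$ with function field $L$, and let $p\neq q$ be points of $C(F)$. Applying (R) to the divisor $(g+1)p-q$ gives a nonzero $t\in L$ that vanishes at $q$ and is regular away from $p$. It is not constant, so $L/F(t)$ is finite. Write $v_r$ for the Gauss valuation on $F(t)$ with weight $r\in\Lambda$.
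\end{construction}

A function \emph{tends to $+\infty$} if it eventually exceeds each element of $\Lambda$.

\begin{proposition}\label{prop:ends}
In the situation of Construction~\ref{con:t}, the following hold.
\begin{enumerate}
\item[(i)] If $y_1,\dots,y_e\in L^\times$ vanish at $q$, then $\max_{w\mid v_r}\min_i w(y_i)\to+\infty$ as $r\to+\infty$.
\item[(ii)] If $h\in L^\times$ vanishes at $p$, then $\min_{w\mid v_r}w(h)\to+\infty$ as $r\to-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ord_0$ and $\ord_\infty$ be the orders of vanishing at $t=0$ and $t=\infty$, regarded as $\QQ$-valued valuations. For nonzero $a\in F(t,u)$, the function $r\mapsto v_{(r,0)}(a)$ is affine of slope $\ord_0(a)$ for $r\gg0$, and of slope $-\ord_\infty(a)$ for $r\ll0$. This is clear for polynomials, and follows for their quotients. In each part we use~\eqref{eq:formula} twice, with $c=0$.

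(i) The valuation $\ord_q/\ord_q(t)$ extends $\ord_0$ and is positive on every $y_i$. By~\eqref{eq:formula} for $\eta=\ord_0$, some $a_j$ has $\ord_0(a_j)<0$. Then $-v_{(r,0)}(a_j)\to+\infty$ as $r\to+\infty$, and~\eqref{eq:formula} for $\eta=v_r$ gives the claim.

(ii) Take $e=1$ and $y_1=1/h$. Since $p$ is the only pole of $t$, the only extension of $\ord_\infty$ to $L$ is a positive multiple of $\ord_p$, and it is negative on $y_1$. By~\eqref{eq:formula} for $\eta=\ord_\infty$, every nonzero $a_j$ has $\ord_\infty(a_j)>0$. Hence
\[
\min_{w\mid v_r}w(h)=\min_{a_j\neq0}v_{(r,0)}(a_j)/j\ \longrightarrow\ +\infty\qquad\text{as } r\to-\infty.\qedhere
\]
\end{proof}

\subsection{Path connectivity}
The following is the connectivity statement of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:paths}
If $X\subset\Gm^d$ is a geometrically connected closed subvariety over $K$, then any two points of $\trop(X)$ are joined by a piecewise affine path in $\trop(X)$.
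\end{theorem}

\begin{proof}
Extend $v$ to an algebraic closure $\overline K$ and fix $o\in X(\overline K)$. Any $\val\in X^\fH$ is induced by a point of $X(F)$, where $F$ is an algebraic closure of the fraction field of $A/\val^{-1}(\infty)$, valued by an extension of $\val$. By (V), there is a $K$-embedding $\overline K\to F$ that preserves valuations, so $o$ is also a point of $X(F)$. It therefore suffices to join $\trop(p)$ to $\trop(q)$ for $p,q\in X(F)$, with $F$ algebraically closed.

Since $X_F$ is connected, we may pass along a chain of irreducible components, and so assume that $p\neq q$ lie on the same component. By (M) they lie on an irreducible curve in $X_F$. Lift them to its smooth projective model $C$. Choose $t$ as in Construction~\ref{con:t}, and form the sets $S(r)$ for $L/F(t)$ and the coordinate functions $x_i\in L^\times$. Composing a valuation $w\mid v_r$ with $A\to L$ gives a point of $X^\fH$, so $S(r)\subset\trop(X)$ for all $r$.

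Each $x_i$ is regular and nonzero at $p$ and at $q$. For $a\in F^\times$ we have
\begin{equation}\label{eq:close}
w(x_i-a)>v(a)\quad\Longrightarrow\quad w(x_i)=v(a).
\end{equation}
Proposition~\ref{prop:ends}(ii), applied to each nonzero $x_i-x_i(p)$, thus gives an $r_-$ with $S(r_-)=\{\trop(p)\}$. Proposition~\ref{prop:ends}(i), applied to the tuple of nonzero $x_i-x_i(q)$, gives an $r_+>r_-$ with $\trop(q)\in S(r_+)$. By Proposition~\ref{prop:branches} there is a branch $\gamma$ with $\gamma(r_+)=\trop(q)$. Necessarily $\gamma(r_-)=\trop(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Join two given points by a path $\gamma$ as in Theorem~\ref{thm:paths}, and let $[r,r']$ be an interval on which $\gamma$ is affine. For real $\theta\in[0,1]$, the element $(1-\theta)r+\theta r'$ of the ordered real vector space $\Lambda$ lies in $[r,r']$. Hence
\[
(1-\theta)\gamma(r)+\theta\gamma(r')=\gamma\big((1-\theta)r+\theta r'\big)\in\trop(X).
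\]
The two points are therefore joined in $\trop_\#(X)\subset\RR^{kd}$ by finitely many ordinary line segments.
\end{proof}

\begin{remark}\label{rem:hensel}
Suppose that $(K,v)$ is Henselian and $X$ is only connected. The automorphisms of $\overline K/K$ preserve $v$ and permute the connected components of $X_{\overline K}$ transitively. So every connected component of $X_F$ contains a conjugate of $o$, and all these conjugates have the same tropicalization. The proofs above then apply to $X$.
\end{remark}

\section{Paths of valuations and definability}\label{sec:def}

\subsection{Definable paths in the Hahn analytification}
As in~\cite{FR16}, a \emph{generalized interval} is a finite chain of closed intervals of $\Lambda\sqcup\{\infty\}$, each traversed in either direction. An example is $\Lambda\sqcup\{\pm\infty\}$, formed from two copies of $[0,\infty]$. By a \emph{definable path} in $X^\fH$ we mean a continuous map $P$ from a generalized interval such that $\ev_h\circ P$ is a definable function on $P^{-1}(U^\fH)$, for every affine open $U\subset X$ and every $h\in\mathcal O(U)$. We obtain such paths by choosing branches compatibly for all functions.

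\begin{proposition}\label{prop:valpath}
In the situation of Construction~\ref{con:t}, there are valuations $\val_r\mid v_r$ on $L$, for $r\in\Lambda$, such that $r\mapsto\val_r(h)$ is piecewise affine for every $h\in L^\times$. They can be chosen so that $\val_r(h)\to+\infty$ as $r\to+\infty$ if $h(q)=0$, and as $r\to-\infty$ if $h(p)=0$.
\end{proposition}

\begin{proof}
First, a tuple has only finitely many branches. Two distinct affine maps agree at no more than one point, so we may refine the intervals of Proposition~\ref{prop:branches} until distinct members of $\cA_I$ never agree in the interior of $I$. For a branch $\gamma$, the sets $\{r\in I:\gamma(r)=\alpha(r)\}$, $\alpha\in\cA_I$, are finite unions of closed intervals. They cover $I$ and do not meet in its interior, so one of them is all of $I$.

For a finite set $H\subset L^\times$ containing $t$, let $H_q\subset H$ be the nonempty subset of functions vanishing at $q$. Let $B_H$ be the finite set of branches $\gamma=(\gamma_h)_{h\in H}$ of the tuple $H$ such that $\min_{h\in H_q}\gamma_h(r)\to+\infty$ as $r\to+\infty$. By Propositions~\ref{prop:branches} and~\ref{prop:ends}(i), the maximum of $\min_{h\in H_q}\gamma_h$ over all branches $\gamma$ tends to $+\infty$. This is a maximum of finitely many eventually affine functions, so one of them tends to $+\infty$. Thus $B_H\neq\emptyset$.

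Under coordinate projections the $B_H$ form a directed inverse system of nonempty finite sets, so their inverse limit is nonempty. An element of the limit defines maps $\val_r:L^\times\to\Lambda$. On each finite subset of $L^\times$, the map $\val_r$ agrees with some valuation extending $v_r$, so it is itself such a valuation. The assertion at $q$ holds by construction, and the one at $p$ is Proposition~\ref{prop:ends}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Restriction of valuations carries definable paths in $X^\fH_{\overline F}$ to definable paths in $X^\fH_F$, so we may take $F$ algebraically closed. As before, we may assume that the two points $p\neq q$ lie on an irreducible curve in $X_F$, and we lift them to its smooth projective model $C$. Let $P(r)$ be the point of $X_F^\fH$ given by $\spec L\to X_F$ and $\val_r$. Put $P(-\infty)=p$ and $P(+\infty)=q$.

Let $U\subset X_F$ be an affine open meeting the curve, and let $h\in\mathcal O(U)$. The set $P^{-1}(U^\fH)$ contains $\Lambda$, so it is open. On $\Lambda$, the function $\ev_h\circ P$ is piecewise affine or identically $\infty$. If $q\in U$, then $\val_r(h-h(q))\to\infty$ as $r\to+\infty$, and hence $\val_r(h)\to v(h(q))$. The same holds at $p$. So $P$ is continuous and definable.
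\end{proof}

\subsection{Definability of the tropicalization}
The next statement, together with Theorem~\ref{thm:paths}, completes the proof of Theorem~\ref{thm:B}. As in~\cite{BG84}, the point is that extensions of Gauss valuations account for the whole tropicalization.

\begin{theorem}\label{thm:polyhedra}
For every closed subvariety $X=\spec A\subset\Gm^d$ over $K$, the set $\trop(X)$ is a finite union of rational polyhedra.
\end{theorem}

\begin{proof}
We may assume that $X$ is integral. For each $J\subset\{1,\dots,d\}$ such that $x_J=(x_j)_{j\in J}$ is a transcendence basis of $K(X)$, let $D_J$ be the function of Construction~\ref{con:S} for $K(X)/K(x_J)$. By Corollary~\ref{cor:distance}, the set $Z_J=\{s:D_J(s_J,s)=0\}$ is a finite union of polyhedra, and it lies in $\trop(X)$. We show that each $s\in\trop(X)$ lies in some $Z_J$.

Consider the pairs $(\val,J)$, with $\val\in X^\fH$ and $J\subset\{1,\dots,d\}$, such that $\val(x)=s$ and $\val(f(x_J))=v_{s_J}(f)$ for every polynomial $f$ over $K$. There is such a pair with $J=\emptyset$. Choose one with $J$ as large as possible. The $x_j$, $j\in J$, are algebraically independent. Give $K'=K(x_J)$ the valuation $v_{s_J}$. Then $\val$ extends to the localization $A'=A\otimes_{K[x_J]}K'$, a domain of finite type over $K'$. If $\dim A'=0$, then $A'=K(X)$ is finite over $K'$ and $s\in Z_J$.

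Suppose that $\dim A'>0$. Represent $\val$ by a point $q$ of $\spec A'$ over an algebraically closed Hahn valued extension $F$ of $K'$. Every component of $\spec(A'\otimes_{K'}F)$ has positive dimension, so $q$ lies on an irreducible curve. Lift $q$ to the smooth projective model $C$ of this curve. Some coordinate is nonconstant on $C$, and so has a zero $p\neq q$. Take $\val_r$ as in Proposition~\ref{prop:valpath}. Then $\val_r(x)=s$ for $r\gg0$, by~\eqref{eq:close}, and $\val_r(x)\neq s$ for $r\ll0$. Since $\val_r(x)$ is piecewise affine, there is a least $r_0$ with $\val_{r_0}(x)=s$. Choose $i$ such that $\val_r(x_i)$ is not constant near $r_0$. Then $x_i\notin F$, so $i\notin J$.

If $\val_{r_0}(x_i-a)>v(a)$ for some $a\in F^\times$, the same inequality would hold near $r_0$, and~\eqref{eq:close} would make $\val_r(x_i)$ constant there. Hence $\val_{r_0}(x_i-a)=\min(s_i,v(a))$ for all $a\in F$. Polynomials over $F$ split into linear factors, so $\val_{r_0}$ is the Gauss valuation of weight $s_i$ on $F[x_i]$. The pair $(\val_{r_0}|_A,\,J\cup\{i\})$ now contradicts the choice of $J$.
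\end{proof}

\begin{remark}
Polyhedra are convex subsets of $\RR^{kd}$, and so are their Euclidean closures. By Theorems~\ref{thm:A} and~\ref{thm:polyhedra}, the closure of $\trop_\#(X)$ is therefore path connected when $X$ is geometrically connected. Over a higher local field this closure is Banerjee's tropicalization~\cite[Proposition 2.3.1]{FR16}.
\end{remark}

\subsection{The Euclidean topology on the analytification}
For $k\geq2$ the lexicographic minimum $\Lambda^2\to\Lambda$ is not continuous in the Euclidean topology. The proof of Theorem~\ref{thm:A} avoids this problem by subdividing at the break points of the $d$ coordinate functions. In general no subdivision serves all regular functions at once, and the first assertion of~\cite[Theorem C]{FR16} fails.

\begin{example}\label{ex:disconnected}
Let $k=2$, and suppose that $K$ contains an element $\pi$ with $v(\pi)=(0,1)$, as a two-dimensional local field does. Let $X=\Gm$ with coordinate $x$. Let $U\subset X^\fH_\#$ be the open set on which the first entry of $\val(x)\in\RR^2$ is positive. We claim that
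\[
U=\bigcap_{n\geq1}\big\{\val:\val(x-\pi^n)=(0,n)\big\}.
\]
On $U$ we have $\val(x)>v(\pi^n)$ for all $n$, which gives one inclusion. Conversely, a valuation in the intersection has $\val(x)\geq(0,n)$ for all $n$, so it lies in $U$. Thus $U$ is closed as well as open. It contains the Gauss valuation of weight $(1,0)$ but not that of weight $(0,0)$, so $X^\fH_\#$ is disconnected. Appending zeros gives an example for every $k\geq2$.
\end{example}

\end{document}
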